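# Non-Mogami spheres and Mogami nuclei

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct triangulated 3-spheres that are not Mogami, and prove that Mogami spheres are an exponentially small fraction of the 3-spheres with $N$ tetrahedra. In every dimension $d\ge3$ we separate all levels of the $t$-LC hierarchy, for spheres and for balls. We also correct the theorem that the only Mogami nucleus is the tetrahedron. There is a Mogami nucleus with 36 tetrahedra, and every nontrivial knot occurs as a spanning edge both in a Mogami nucleus and in a non-Mogami nucleus.

## 1. Introduction

Manifolds, balls and spheres are finite connected simplicial complexes that are PL manifolds. A *ridge* is a face of codimension one. A *tree of $d$-simplices* is a $d$-ball whose dual graph is a tree.

Following [BP], a $d$-manifold is *$t$-LC* if it can be obtained from a tree of $d$-simplices by repeatedly identifying two boundary ridges that share a face with at least $d-t$ vertices. For $t=1$ these are the *locally constructible* (LC) manifolds of Durhuus and Jonsson [DJ]. For $t=d-1$ they are the *Mogami* manifolds [Mog, Ben]. Every $d$-manifold is $d$-LC.

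A *nucleus* [CEY, Hac] is a 3-ball without interior vertices in which every interior triangle has at most one boundary edge. A *spanning edge* of a 3-ball is an interior edge with both ends on the boundary. Closing it up along the boundary defines its knot type, which we take up to mirror image.

### Previous results

- There are at most exponentially many Mogami 3-spheres with $N$ facets [Mog]. More generally, there are at most $2^{d^3N/2}$ combinatorial types of 2-LC $d$-spheres with $N$ facets [BP].
- For every $d\ge3$, some $d$-sphere is not LC [BZ].
- The main theorem of Benedetti [Ben] asserts that the only Mogami nucleus is the tetrahedron, and that LC = Mogami $\subsetneq$ collapsible for 3-balls without interior vertices. The existence of non-Mogami 3-balls is deduced from this.
- Benedetti and Pavelka [BP] separate the $t$-LC classes by pseudomanifolds, and remark that they know no explicit manifold that is 2-LC but not LC. For $d\ge5$ they deduce the existence of non-Mogami $d$-balls from undecidability.
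- Durhuus and Pavelka [DP, §1], in November 2026, record that no non-Mogami 3-sphere is known.

### New results

**Theorem A.** *Let $d\ge3$ and $1\le t\le d-1$. There is a $(t+1)$-LC $d$-ball $Q$, equal to a $d$-sphere minus one facet, such that no $d$-manifold containing $Q$ is $t$-LC. Consequently, both for $d$-spheres and for $d$-balls,*
$$\{\text{LC}\}\subsetneq\{2\text{-LC}\}\subsetneq\dots\subsetneq\{d\text{-LC}\}=\{\text{all}\}.$$
*Every compact PL manifold of dimension at least 3, in particular $S^3$, has a non-Mogami triangulation.*

Fix $d\ge 3$, and let $s_t(N)$ count the combinatorial types of $t$-LC $d$-spheres with $N$ facets. If $d$ is even then $N$ must be even, and limits are taken over even $N$.

**Theorem B.** *The limit $\lambda_t=\lim s_t(N)^{1/N}\in[1,\infty]$ exists. If $t<d$ and $\lambda_t<\infty$, then $\lambda_t<\lambda_{t+1}$. In particular $\lambda_1<\lambda_2<\lambda_3$.*

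Thus Mogami 3-spheres are exponentially rare among all 3-spheres, and LC 3-spheres are exponentially rare among Mogami ones. Whether $\lambda_3<\infty$ for $d=3$ is Gromov's question, which we do not settle.

**Theorem C.**

1. *There is a Mogami nucleus with 12 vertices and 36 tetrahedra. It is not LC.*
2. *For every nontrivial knot $K$ there are a Mogami nucleus and a non-Mogami nucleus, each with a spanning edge of type $K$.*
3. *For 3-balls without interior vertices, neither of the properties "Mogami" and "collapsible" implies the other.*

So the main theorem of [Ben] is false as stated. Section 5 gives a counterexample that can be checked by hand. The conclusion of [Ben] that non-Mogami balls exist is true, by Theorem A.

Bounding the rank of a knot group in terms of a triangulation is an idea of Goodrick [Goo], Lickorish [Lic] and Benedetti–Ziegler [BZ]. They use knots with few edges, whereas Mogami gluings require control of a whole neighbourhood of the knot. The counting argument follows the pattern theorems of [Kes, BGR].

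We use standard PL topology [RS]. The group $\pi_K$ of a nontrivial knot $K$ is not cyclic. For a sum of $n$ trefoils its rank (least number of generators) exceeds $n$; see [Goo, BZ].

## 2. Constructions as cycle bases

A *basis* of a connected graph $G$ is a list of $m=|E(G)|-|V(G)|+1$ simple cycles $C_1,\dots,C_m$ such that each $C_i$ has a *new edge* $r_i$ lying on no earlier cycle. These are the weakly fundamental cycle bases of graph theory [LR]. They span the cycle space mod 2, so every edge that is not a bridge lies on some $C_i$.

Delete $r_m,\dots,r_1$ in turn. Each lies on a cycle when it is deleted, so a spanning tree $T$ remains, and
$$r_i\in C_i\subseteq T\cup\{r_1,\dots,r_i\}.\tag{1}$$
Conversely, given a spanning tree and an ordering of the other edges, any cycles satisfying (1) form a basis.

A basis of a $d$-manifold $M$ means a basis of its dual graph. The edges of that graph are the interior ridges, and we say that a cycle *crosses* them. The *pivot* of a cycle is the intersection of its facets. The facets around an interior $(d-2)$-face $f$ form a cycle $C_f$, called a *ring*. A pivot has at most $d-1$ vertices, with equality exactly for rings.

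**Lemma 1.** *$M$ is $t$-LC if and only if it has a basis in which every pivot has at least $d-t$ vertices.*

*Proof.* A construction of $M$ from a tree of simplices amounts to a spanning tree $T$ of the dual graph and an ordering $r_1,\dots,r_m$ of the other interior ridges. Before step $i$, the facets have been glued along $T\cup\{r_1,\dots,r_{i-1}\}$. The two copies of $r_i$ then share a copy of a face $f$ exactly when their facets are joined, across these ridges, by a path of facets containing $f$. Adding $r_i$ to such a path gives a cycle as in (1) whose pivot contains $f$, and conversely. ∎

**Lemma 2.** *The following operations turn bases into bases.*

**(a)** *Subdivide an edge. Or add an edge $c$ and append a cycle through $c$. If $c$ is a chord of a basis cycle, one may instead replace that cycle by the two cycles into which $c$ divides it.*

**(b)** *Delete an edge that lies on exactly one basis cycle, together with that cycle. Or restrict to one side of a bridge.*

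**(c)** *Replace a node by a connected graph $H$. List a basis of $H$, followed by the old cycles routed through $H$ along arbitrary simple paths.*

**(d)** *Replace each node by a tree (its "block"), and each edge by a nonempty list of edges between the corresponding blocks. Take one arbitrary lift of each basis cycle, and all "rungs". A rung is the cycle formed by two consecutive edges of a list and the paths joining them in the two blocks.*

*Proof.* In each case the number of cycles is correct. For the bridge in (b), this follows from linear independence on each side. The ordering needs comment in two cases.

For a chord in (a), first list the half that misses the old new edge, with new edge $c$, and then the other half.

In (d), first list the rungs over the edges of $T$, in order along each list. Then, for $i=1,\dots,m$, list the lift of $C_i$, followed by the rungs over $r_i$, moving outwards from the edge used by that lift. ∎

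**Lemma 3.** *Let $\kappa\subset M$ be a subcomplex of dimension at most $d-2$, and fix a basis. Join each basis cycle to a base node by any path in $T$. Then $\pi_1(M\setminus\kappa)$ is generated by the basis cycles whose pivots are faces of $\kappa$. In particular:*

**(a)** *if $M$ is LC, its rank is at most the number of $(d-2)$-faces of $\kappa$;*

**(b)** *if $M$ is $t$-LC, its rank is at most the number of ridges that contain a face of $\kappa$ with $d-t$ vertices.*

*Proof.* Embed the dual graph $G$ through barycentres. By general position, loops in $M\setminus\kappa$ can be moved off the $(d-2)$-skeleton, and hence into $G$. By (1) and induction, the basis cycles generate $\pi_1(G)$. A cycle with pivot $f\notin\kappa$ lies in the open star of $f$, which is contractible and disjoint from $\kappa$. Such a cycle can therefore be discarded.

Now apply Lemma 1. In (a) the cycles are distinct rings. In (b) the ridges $r_i$ are distinct, and $r_i$ contains the pivot of $C_i$. ∎

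## 3. Proof of Theorem A

### Operations preserving the $t$-LC property

*Suspension.* Apply Lemma 2(d), with the two facets over each old facet as a block. Lift the basis to the upper cone, so that each pivot gains a vertex. The rungs are rings. (This is also proved in [BP].)

*Coning.* Attach the cone from a new vertex $o$ over $\partial M$, or over a $(d-1)$-ball in $\partial M$. First add the new facets as leaves of the dual graph. Then add each new interior ridge $o*f$ together with the ring $C_f$.

*Insertion.* Let $Q$ be a $t$-LC ball equal to a sphere minus a facet. Replacing a facet of a $t$-LC manifold by $Q$ gives a $t$-LC manifold. Indeed, in Lemma 2(c) each old cycle can be routed through facets of $Q$ containing its pivot, because stars in $Q$ have connected dual graphs.

**Lemma 4.** *Let $S$ be a $t$-LC $d$-sphere with $N$ facets. One can subdivide the interior of one facet $\sigma$, and delete a facet disjoint from $\partial\sigma$, to obtain a $t$-LC ball $S^\circ$ with $N-1+d(d+1)$ facets. The ball $S^\circ$ determines $S$.*

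*Proof.* Take a basis as in Lemma 1. Discard its last cycle and that cycle's new ridge $r$. Choose a facet $\sigma\supset r$, and replace it by the $d$ facets $o*r'$, where $o$ is a new vertex and $r'\neq r$ is a ridge of $\sigma$.

These facets form a complete graph, which has a basis of triangles, all of them rings. A cycle that passed through $\sigma$ via $r',r''$ can be routed through $o*r'$ and $o*r''$ without losing its pivot. By Lemma 2(c) we get a $t$-LC ball bounded by $\partial(o*r)$.

For each of the $d$ vertices of $r$ in turn, attach a cone over the $d$ boundary ridges containing it. The result is $S^\circ$. Its interior vertices induce the subcomplex $S$ minus $\sigma$. ∎

### Knots with a fixed neighbourhood

Fix a triangulated solid torus $V$, with $\nu$ tetrahedra, whose core $\kappa_3$ is a subcomplex disjoint from $\partial V$. Given a knot $K$, embed $V$ piecewise linearly in $S^3$ with core $K$. Triangulate the closure $X$ of its complement so that $\partial X$ subdivides $\partial V$.

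Insert a collar $\partial V\times[0,1]$ between $V$ and $X$. Triangulate its cells $f\times[0,1]$, in order of increasing dimension, as cones over their boundaries. This gives a simplicial 3-sphere $S_K^3$ that contains $V$ *unsubdivided*.

At most $4\nu$ triangles meet $\kappa_3$. By Lemma 3(b), **the sphere $S^3_K$ is not Mogami once $\operatorname{rank}\pi_K>4\nu$.**

For $n\ge4$, let $B$ be $S^3_K$ minus a tetrahedron disjoint from $\kappa_3$. Using the staircase triangulation of the product, put
$$S_K^n=\partial(B\times\Delta^{n-2}),\qquad \kappa_n=\kappa_3\times\partial\Delta^{n-2}.$$
The projection $S^n_K\setminus\kappa_n\to B\setminus\kappa_3$ has a section. So for each $n\ge3$:

- $\kappa_n$ has codimension two, and $\pi_1(S^n_K\setminus\kappa_n)$ surjects onto $\pi_K$;
- at most $\nu_n$ facets meet $\kappa_n$, where $\nu_n$ does not depend on $K$.

### The forbidden ball

If $t\ge2$, put $n=t+1$ and $(\Sigma,\gamma)=(S^n_K,\kappa_n)$. Then $\Sigma$ is trivially $(t+1)$-LC.

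If $t=1$, put $n=3$ and take a Mogami ball with a spanning edge $xy$ of type $K$. Section 6 provides one, independently of this section. Cone off its boundary from a vertex $o$ to get a 2-LC sphere $\Sigma$. Let $\gamma$ be the 3-cycle $oxy$, a knot of type $K$.

In both cases let $(S,\kappa)$ be the $(d-n)$-fold suspension of $(\Sigma,\gamma)$, and let $Q=S^\circ$. This ball is $(t+1)$-LC and contains $\kappa$ in its interior.

Let $M\supset Q$ be a $d$-manifold. Collapsing everything outside the interior of $Q$ to a point shows that $\pi_1(M\setminus\kappa)$ surjects onto $\pi_1(S\setminus\kappa)\cong\pi_1(\Sigma\setminus\gamma)$, and hence onto $\pi_K$. Suppose $M$ is $t$-LC.

- If $t=1$, Lemma 3(a) gives $\operatorname{rank}\pi_K\le3\cdot2^{d-3}$.
- If $t\ge2$, a face of $\kappa$ with $d-t=d-n+1$ vertices contains a vertex of $\gamma$. Lemma 3(b) gives $\operatorname{rank}\pi_K\le(d+1)\bigl(2^{d-n}\nu_n+d(d+1)\bigr)$.

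Both bounds fail when $K$ is a sum of enough trefoils. The remaining assertions follow by inserting $Q$ into $\partial\Delta^{d+1}$, or into a triangulation of the given manifold. ∎

**Remark (Mogami's original moves).** Mogami also allows identifying two boundary *edges* that share a vertex. The spheres $S^3_K$ resist these moves too.

Suppose $S^3_K$ arises from a tree of tetrahedra $P_0$ through complexes $P_1,P_2,\dots$, each step identifying two faces with a common vertex. Let $E=S^3_K\setminus\kappa_3$, and let $P_i'\subset P_i$ be its preimage. Since $P_0'$ is simply connected, it lifts to the universal cover of $E$.

Suppose $P'_{i-1}$ lifts to the cover given by a subgroup $H$. If the next identified face misses $\kappa_3$, the lift agrees on its two copies at their common vertex, hence everywhere, and descends to $P_i'$. Otherwise it descends after one generator is added to $H$. There are at most $15\nu$ steps of the second kind, since each reduces the number of faces whose image meets $\kappa_3$. At the end $E$ itself lifts, so $\operatorname{rank}\pi_K\le15\nu$.

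## 4. Proof of Theorem B

A sphere with at most $N$ facets has at most $(d+1)!\,N$ automorphisms.

LC spheres exist with every sufficiently large number of facets of the permitted parity. Indeed, connected sums of copies of $\partial\Delta^{d+1}$ and $\partial\Delta^2*\partial\Delta^{d-1}$ are polytopal, hence LC [BZ]. Each summand adds $d$ or $3d-2$ facets, and $\gcd(d,3d-2)=\gcd(d,2)$.

**The limit exists.** Fix $n$ with $s_t(n)>0$, and put $h=n-1+d(d+1)$. For large $N$ let $k=\lfloor N/h\rfloor$. Choose an LC sphere $S_0$ with $N-k(h-1)\ge k$ facets, and list $k$ of its facets. For any $t$-LC spheres $S_1,\dots,S_k$ with $n$ facets, insert $S_i^\circ$ into the $i$-th listed facet. The result is a $t$-LC sphere with $N$ facets.

The tuple $(S_i)$ can be recovered from the result together with:

- the at most $(d+1)k$ ridges bounding the inserted balls;
- a set containing one facet of each inserted ball;
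- an isomorphism to $S_0$ from the sphere obtained by undoing the insertions.

Hence
$$s_t(n)^k\le s_t(N)\,(3N/k)^{(d+2)k}\,(d+1)!\,N,$$
and so $\liminf_N s_t(N)^{1/N}\ge\bigl(s_t(n)/(3h)^{d+2}\bigr)^{1/h}$. Let $n\to\infty$ along a sequence realizing the upper limit. This proves that the limit exists.

**The gap.** We may assume $\lambda_{t+1}<\infty$. Let $Q$ be the ball of Theorem A, with $q+1$ facets. In a graph of maximum degree $d+1$, a node lies in at most $c=c(d,q)$ connected sets of $q+1$ nodes.

Take a $t$-LC sphere $S$ with $N$ facets, and insert $Q$ into $k=\lfloor\varepsilon N\rfloor$ of them. The result $S'$ is $(t+1)$-LC. Since $S$ contains no copy of $Q$, every copy of $Q$ in $S'$ shares a facet with an inserted copy. Thus $S'$ contains at most $c'k$ copies, where $c'=c(q+1)$. Specifying which of them were inserted recovers $S$ and the $k$ facets. Therefore
$$\frac{s_t(N)}{(d+1)!\,N}\binom Nk\le2^{c'k}\,s_{t+1}(N+qk).$$
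Using $\binom Nk\ge\varepsilon^{-k}$ and taking $N$-th roots gives
$$\lambda_t\le\lambda_{t+1}\bigl(\varepsilon\,2^{c'}\lambda_{t+1}^{\,q}\bigr)^{\varepsilon}.$$
For small $\varepsilon$ the right side is less than $\lambda_{t+1}$. Finally, $\lambda_1\le\lambda_2<\infty$ by [BP]. ∎

## 5. A Mogami nucleus with 36 tetrahedra

Delete vertex 3 from Lutz's sphere $S^3_{13,56}$ [Lut]. Writing `A,B,C,D` for $10,\dots,13$, we get the 3-ball with these facets:

```
1269 126C 129C 158A 15AB 1679 167C 178A 178B 179D 17AC 17BD
19AC 19AD 1ABD 2457 245A 257D 258A 258D 269B 26BD 26CD 278A
278B 27BD 289B 289C 28CD 4567 456A 5679 569B 56AB 579D 6ABD
```

Its boundary contains all 12 vertices and consists of these triangles:

```
158 15B 18B 247 24A 27A 467 46A 58D 59B
59D 67C 6AD 6CD 7AC 89B 89C 8CD 9AC 9AD
```

There are 62 interior triangles, so a basis has $62-36+1=27$ cycles. Here are the 27 interior edges, to be read row by row, each followed by its link:

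```
12:69C      26:DC19B    2D:57B6C8   2C:8916D    2B:87D69
29:8C16B    28:5A7B9CD  25:A47D8    7B:82D1     78:A2B1
8A:5271     AB:56D1     BD:6A172    6B:5AD29    57:69D24
45:6A27     5A:6B1824   56:9BA47    7D:1952B    79:165D
69:12B57    1D:9AB7     1A:C9DB587  19:C267DA   17:69DB8AC
16:C297     1C:267A9
```

Each of the 62 interior triangles contains at least two listed edges. So the ball is a nucleus.

Start with the cycle

```
158A - 178A - 178B - 17BD - 1ABD - 15AB - 158A
```

Its pivot is the vertex `1`, and it crosses `18A, 178, 17B, 1BD, 1AB, 15A`. Continue with the rings of the first 26 listed edges, in order. For each edge, take the triangle spanned by it and the first vertex of its link: `126`, `26D`, `25D`, and so on. This triangle contains no earlier listed edge, and it is not one of the six above. So these 27 cycles form a basis, and the ball is Mogami by Lemma 1.

A basis consisting of rings would have to use all 27 rings. Its last member would have no new triangle, because every interior triangle lies on at least two rings. So the ball is not LC. This proves Theorem C(1). ∎

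The proof in [Ben] postpones a non-LC gluing until after the gluings that remove the singularity it creates. It assumes that those gluings remain available without it. In this example the singularity is created by the first gluing and removed by the last, and no such reordering exists.

## 6. Nuclei for every knot

Throughout this section $K$ is a nontrivial knot and $B$ is a 3-ball. We use two standard facts.

- A PL homeomorphism between the boundaries of two unknotted (ball, arc) pairs extends to the pairs.
- In a triangulated disc, an interior vertex has three paths to the boundary that are otherwise disjoint, and two interior vertices have disjoint paths to the boundary. This follows from Menger's theorem, since coning off the boundary gives a 3-connected graph.

### 6.1 Three moves that preserve knot type

**Trimming.** Suppose a properly embedded disc divides $B$ into balls $B'$ and $B''$. A spanning edge of both $B$ and $B'$ has the same type in both, since it can be closed up in the disc $\partial B\cap\partial B'$.

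**Splitting.** Let $u$ be a boundary vertex with link $L$. Let $P$ be a properly embedded edge path dividing $L$ into discs $L_1,L_2$. Replace $u*L$ by the ball
$$W=(u_1*L_1)\cup(u_1u_2*P)\cup(u_2*L_2).$$
The identity on $L$ extends to a PL homeomorphism $W\to u*L$. So the result is a ball with the same interior vertices, and $u_1u_2$ is a boundary edge.

Spanning edges missing $u$ keep their type. If $uy$ is a spanning edge with $y\in L_1$, then $u_1y$ has the same type. Indeed, the pairs $(u*L,uy)$ and $(W,u_1y)$ are both unknotted, as one sees by coning a path in $L_1$ from $y$ to $\partial L$.

**Cutting** [Hac, CEY]. Suppose $B$ has no interior vertices and has a spanning edge $e$ of type $K$. Let $r$ be an interior triangle with at least two boundary edges. Then $e\not\subset r$, since $e$ is knotted.

- If all edges of $r$ are on the boundary, trim along $r$, keeping the side containing $e$.
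- If $r=uab$ with $ab$ interior, split $u$ along $ab$ and trim off $u_1u_2ab$. In the dual graph this just deletes $r$.

Cutting preserves the type of $e$, creates no interior vertex, and reduces the number of interior triangles. Repeated cutting therefore ends in a nucleus.

### 6.2 Non-Mogami nuclei

**Lemma 5.** *Suppose $B$ has a tetrahedron $xyab$ in which $e=xy$ is a knotted spanning edge and $xa$, $yb$ are boundary edges. Then $B$ is not Mogami.*

*Proof.* Suppose it is. Apply Lemma 3 with $\kappa=e$ and base node $xyab$. A basis cycle whose pivot contains $x$ lies in the open star of $x$ minus $e$. This set is
$$O_x\cong(\operatorname{lk}(x)\setminus\{y\})\times(0,1),$$
and its fundamental group is generated by $C_e$.

The edge $ya$ joins the puncture $y$ to the boundary of the disc $\operatorname{lk}(x)$. Hence $O_x$ minus the triangle $xya$ is simply connected. So the cycle either is null-homotopic or crosses $xya$. In the second case it passes through the base node, and when based there it is a power of $C_e$.

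The same holds at $y$. Thus the knot group is cyclic, a contradiction. ∎

Take any ball without interior vertices that has a spanning edge $xy$ of type $K$. Section 6.3 constructs one. Split $x$ along a path through $y$. Now $x_1,x_2$ are adjacent interior vertices of $\operatorname{lk}(y)$. Split $y$ along a path through the edge $x_1x_2$.

The tetrahedron $x_1y_1x_2y_2$ satisfies the hypothesis of Lemma 5, and still does after cutting. We obtain a non-Mogami nucleus with a spanning edge of type $K$.

### 6.3 Mogami nuclei

We start from a knotted path in a shellable ball and shorten it to one edge. Rings around the contracted edges become cycles with a vertex as pivot. We then remove the interior vertices and cut down to a nucleus. Steps 1 and 4 ensure that cutting never destroys these cycles.

**Step 1: positioning the knot.** In $\mathbb R^3$ put
$$\Omega=\{|\xi|,|\eta|\le3,\ 0\le\zeta\le10-|\xi|\},\qquad Y=\Omega\cap\{|\xi|,|\eta|\le2\}.$$
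The column $Y$ meets $\partial\Omega$ in a bottom disc $Y_0$ and a top disc $Y_1$. Put
$$x=(0,0,0),\quad z_1=(1,0,9),\quad z_2=(-1,0,9),\quad z_3=(0,1,10).$$
Then $x\in Y_0$, $z_i\in Y_1$, and the open segments $xz_i$ are interior to $\Omega$. Let $J$ be the union of the three triangles $xz_iz_j$.

Let $\kappa_0$ be the polygonal arc from $x$ through $(0,\frac14,\frac{19}2)$ to $(0,-2,\frac{19}2)$. It is unknotted in $Y$. It starts into the interior of the tetrahedron $xz_1z_2z_3$, and it meets $J$ only at $x$.

*Claim.* There is a proper PL arc $\kappa\subset\Omega$ of type $K$, from $x$ to a point $y$, such that $\kappa\cap Y=\kappa_0$ and the following holds for the annulus $A=\partial\Omega\setminus\{x,y\}$:

> (†) Some path in $Y\setminus\kappa$ from $Y_0$ to $Y_1$ cannot be homotoped into $A$ within $\Omega\setminus\kappa$, keeping its ends fixed.

Start with any proper arc $\kappa$ of type $K$ in a ball. Since $\pi_1(A)$ is cyclic and $\pi_K$ is not, some proper arc $\alpha$ disjoint from $\kappa$ cannot be homotoped into $A$. Crossing changes of $\alpha$ with itself can be made away from $\kappa$, and they preserve its homotopy class. So we may take $\alpha$ unknotted in the ball.

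Join one end of $\alpha$ to an end of $\kappa$ by an arc in the boundary, and take a small regular neighbourhood of $\alpha$ together with this arc. It is an unknotted column. It meets $\kappa$ in an unknotted arc running from an end disc to the side. A PL homeomorphism therefore carries the ball, column and subarc to $(\Omega,Y,\kappa_0)$. This proves the claim.

**Step 2: a shellable triangulation.** Take the placing triangulation of $\Omega$ that begins with $x,z_1,z_2,z_3$ and continues with the vertices of $\Omega$. It is regular and contains the triangles of $J$.

Follow $\kappa$ from $x$, making a stellar subdivision whenever it leaves a simplex or reaches the end of a straight segment. This makes $\kappa$ an edge path. Then subdivide each edge outside $\kappa$ with both ends on $\kappa$, so that the path is induced. No face of $J$ is subdivided. Stellar subdivisions preserve regularity, and regular triangulations are shellable [DRS]. So the resulting ball $B$ is shellable.

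Let $D$ be the disc in $\operatorname{lk}(x)$ bounded by the 3-cycle $z_1z_2z_3$. It misses $\partial\operatorname{lk}(x)$, and the second vertex of $\kappa$ lies in its interior. Given a basis, call an interior edge *unused* if its ring is not in the basis. We will maintain three conditions.

- **(i)** $\kappa$ is an induced path, the triangles of $J$ are faces, and $(B,\kappa,J)$ is PL homeomorphic to the configuration of Step 1.
- **(ii)** Every basis cycle is a ring or consists of tetrahedra of $x*D$.
- **(iii)** Every interior vertex off $\kappa$ is joined to $\partial B$ by a path of unused edges disjoint from $\kappa$.

Build a basis along a shelling. A tetrahedron attached along one triangle needs no new cycle. For one attached along two triangles, append the ring of their common edge.

A tetrahedron $wabc$ attached along three triangles makes their common vertex $w$ interior. Since $\kappa$ is induced, we may assume $a\notin\kappa$. Append $C_{wb}$ and $C_{wc}$. Then $wa$ stays unused, and $a$ either lies on $\partial B$ or becomes interior later. This proves (iii).

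**Step 3: shortening the path.** Suppose $\kappa$ begins $x,v,w$. Order the neighbours of $v$ other than $x,w$. In that order, stellarly subdivide each corresponding edge $va$ by a vertex $a'$. Let $\Lambda$ be the new link of $v$, and let $\Lambda-x$ be the disc formed by its faces that miss $x$. Replace $v*\Lambda$ by $x*(\Lambda-x)$.

The result is a simplicial complex. To see this, suppose $f\in\Lambda-x$ and $x*f$ was already a face. Then $w\notin f$, because $\kappa$ is induced. So all vertices of $f$ are of the form $a'$. The smallest old face containing $x*f$ then contains $v$, and hence $x*f\in\Lambda$. Thus $f$ lies on the boundary of $\Lambda-x$.

The pairs $(v*\Lambda,\ xv\cup vw)$ and $(x*(\Lambda-x),\ xw)$ are unknotted and have the same boundary. So (i) holds for the shorter path. The part of $\operatorname{lk}(x)$ outside $D$ is unchanged, so all new tetrahedra containing $x$ lie in the new $x*D$.

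Faces not containing $v$ are unchanged. With $a<b<c$ in the chosen order, the other tetrahedra and triangles are replaced as follows.

| old face | new faces |
|---|---|
| $vabc$ | $a'abc,\ a'b'bc,\ a'b'c'c,\ xa'b'c'$ |
| $vwab$ | $wa'ab,\ wa'b'b,\ xwa'b'$ |
| $xvab$ | $xa'ab,\ xa'b'b$ |
| $vab$ | $a'ab,\ a'b'b,\ xa'b'$ |
| $vwa$ | $wa'a,\ xwa'$ |
| $xva$ | $xa'a$ |

The dual graph changes as in Lemma 2(d), with paths as blocks. The rungs are the rings of the edges $a'b$, $a'b'$ and $a'w$. Choose lifts as follows.

- If $v\notin f$, lift $C_f$ to the new $C_f$.
- Lift $C_{va}$ to $C_{xa'}$, and $C_{vw}$ to $C_{xw}$.
- Every other basis cycle, including $C_{xv}$ if present, lies in $x*D$. By the table it has a unique lift, which lies in the new $x*D$.

This preserves (ii). Old unused edges disjoint from $\kappa$ stay unused. Each new vertex $a'$ is joined to $a\notin\kappa$ by the unused edge $aa'$. So (iii) is preserved too.

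Repeat until $\kappa$ is a single edge $e=xy$. By (ii), the ball is Mogami.

**Step 4: protecting the cycles in $x*D$.** By (iii), there is a forest $F$ of unused edges that avoids $x,y$ and joins each interior vertex to exactly one boundary vertex. Call a set of edges *closed* if no triangle has exactly two edges in it. Let $I$ be the smallest closed set containing $F$ and all boundary edges.

*Claim.* No edge $xa$ with $a\in D$ belongs to $I$.

Consider the cover of $B\setminus e$ corresponding to the image of $\pi_1(A)$. It has a section $s$ over $A$. A path with ends in $A$ can be homotoped into $A$ exactly when it has a lift with both ends in $s(A)$. Extend $s$ over $F$.

For a vertex $u$, let $O_u$ be its open star minus $e$. If $u\ne x,y$, then $O_u$ is contractible, and we let $s_u$ be the section over it with $s_u(u)=s(u)$. If $u\in\{x,y\}$, then $O_u$ deformation retracts to $O_u\cap A$, and we let $s_u$ be the section agreeing with $s$ there.

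Let $I_0$ be the set of edges $uu'$ such that $s_u=s_{u'}$ on the connected set $O_u\cap O_{u'}$. Comparing sections at an interior point of a triangle shows that $I_0$ is closed. It contains $F$ and the boundary edges. Hence $I\subseteq I_0$.

Since $\kappa_0$ is unknotted in $Y$, the inclusion $Y_0\setminus\{x\}\to Y\setminus e$ induces an isomorphism of fundamental groups. So $s$ extends from $Y_0\setminus\{x\}$ to a section $s_Y$ over $Y\setminus e$. This section agrees with $s_x$ near $x$, and hence along each open edge $xz_i$. By (†) it differs from $s$ on $Y_1$, so it differs from $s_{z_i}$ along that edge. Thus $xz_i\notin I$ for $i=1,2,3$.

Now generate $I$ by repeatedly adding the third edge of a triangle. Initially there is no edge $xa$ with $a\in D$. The first such edge added would have $a$ interior to $D$, by the previous paragraph. It would come from a triangle $xab$ with $xb$ already present. But then $b\in D$, a contradiction. This proves the claim.

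We now have a basis and a closed set $I$, containing all boundary edges, with two properties.

- **(iv)** Every basis cycle other than a ring has $x$ in its pivot, and crosses no triangle with all three edges in $I$.
- **(v)** Every interior vertex is joined to $\partial B$ by a path of unused edges of $I$ that avoids $x,y$.

**Step 5: removing interior vertices.** (Related operations appear in [CEY].) If there is an interior vertex, (v) gives an unused edge $uw\in I$ with $w$ interior and $u\in\partial B\setminus\{x,y\}$.

In $\operatorname{lk}(u)$ choose three paths $P_{12},P_{23},P_{31}$ from $w$ to the boundary, disjoint apart from $w$ and each stopping at its first boundary vertex. They divide the link into discs $L_1,L_2,L_3$ with $L_i\cap L_j=P_{ij}$. Replace the star of $u$ by
$$\bigcup_i u_i*L_i\ \cup\ \bigcup_{ij}u_iu_j*P_{ij}.$$

This amounts to splitting $u$ into $u_1,u'$ along $P_{12}\cup P_{31}$, splitting $u'$ along $P_{23}\cup wu_1$, and trimming off $u_1u_2u_3w$. So we get a ball $B'$ with one interior vertex fewer, in which $e$ still has type $K$.

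Let $g:B'\to B$ be the simplicial map sending each $u_i$ to $u$. Let $I'$ consist of the edges that $g$ maps into $I$ or to a vertex. This set is closed. It contains all boundary edges, because $uw\in I$.

The dual graph changes in two ways.

- For each edge $ab$ of $P_{ij}$, the dual edge $uab$ is subdivided by the node $u_iu_jab$.
- For each inner vertex $a$ of $P_{ij}$, a dual edge $u_iu_ja$ is added. It is a chord dividing the subdivided ring $C_{ua}$ into the rings $C_{u_ia}$ and $C_{u_ja}$.

Apply Lemma 2(a) to each chord. If $C_{ua}$ was in the basis, replace it by these two rings. Otherwise append one of them, so that the other edge remains unused.

All other rings in the basis remain rings, because $C_{uw}$ is not in the basis. The remaining cycles are only subdivided, by tetrahedra containing $x$. The triangles they cross map under $g$ onto triangles they crossed before. So (iv) holds for $B'$.

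For (v), stop each old path at its first vertex in $\partial B\cup\{w\}$. If its last edge is $au$, replace that edge by an unused edge $au_i$.

Repeat until there are no interior vertices.

**Step 6: cutting to a nucleus.** From now on we require in (iv) only that the pivot be nonempty. Let $r$ be an interior triangle with at least two boundary edges. All its edges lie in $I$, so the only basis cycles that can cross $r$ are rings.

If $r$ has three boundary edges, it is a bridge of the dual graph. Otherwise it has exactly one interior edge $f$. It then lies on $C_f$, so it is not a bridge and lies on some basis cycle. That cycle can only be $C_f$.

In either case Lemma 2(b) gives a basis of the cut ball. Surviving rings remain rings. The other surviving cycles keep a nonempty pivot, since they do not cross $r$. The preimage of $I$ is closed and contains the new boundary edges. So (iv) persists.

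Repeated cutting yields a Mogami nucleus with a spanning edge of type $K$. Together with §6.2, this proves Theorem C(2). ∎

### 6.4 Collapsibility

We use two known results, both recalled in [Ben, §3] and independent of its main theorem.

- A 3-ball with a spanning edge whose knot group has rank at least 3 is not collapsible ([Goo]; [Ben2, Cor. 4.25]).
- There is a collapsible 3-ball without interior vertices that has a trefoil spanning edge [BZ, Thm. 3.23].

By the first, the Mogami nucleus for a sum of two trefoils is not collapsible.

Apply the two splittings of §6.2 to the ball in the second result. This gives a non-Mogami ball without interior vertices. It remains to check that splitting preserves collapsibility.

Under the map $u_1,u_2\mapsto u$, a face $uf$ with $f\in P$ (possibly empty) has the three preimages $u_1f$, $u_2f$, $u_1u_2f$. Every other face has one preimage. An elementary collapse of a pair of faces lifts as follows.

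- If both faces have one preimage, remove that pair.
- If both have three, remove the three corresponding pairs, starting with the pair containing $u_1u_2$.
- If only $uf$ has three, choose $i$ so that $u_if$ is incident with the preimage of the other face. Remove $(u_{3-i}f,\ u_1u_2f)$, and then the remaining pair.

The final vertex lifts to a vertex or an edge. So the split ball is collapsible, which proves Theorem C(3). ∎
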